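\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof that progression-free sets have large sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanders's lower bound for the sumset of a finite
subset $A$ of an abelian group having only trivial three-term arithmetic
progressions. It yields the stronger estimate
$|A+A| \gg |A|(\log |A|)^{1/2}/\log\log |A|$. Beyond Fourier inversion and
Parseval's theorem, it uses only the inequalities of Pl\"unnecke--Ruzsa and
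Hoeffding.
\end{abstract}

\maketitle

\section{Introduction}

Fre{\u\i}man \cite{GAF} showed that a large finite set $A$ of integers
without non-trivial\footnote{As in \cite{TS}, a progression $(x-y,x,x+y)$
counts as non-trivial whenever $y \neq 0$, even if $2y=0$. Quantities inside
a double logarithm are taken to be at least $3$.} three-term arithmetic
progressions must have $|A+A|/|A|$ large. Ruzsa \cite{IZR} made this
quantitative, and Sanders \cite{TS} obtained the following bound, valid in
every abelian group.

\begin{theorem}[Sanders]\label{sanders}
Let $A$ be a finite subset of an abelian group, all of whose three-term
arithmetic progressions are trivial. Then
\begin{equation*}
|A+A| \gg |A|\frac{(\log |A|)^{1/3}}{\log\log |A|}.
\end{equation*}
\end{theorem}

His proof first makes $A$ dense on a Bourgain system, in the sense of
\cite{BJGTS}, by means of the Green--Ruzsa modelling theorem \cite{BJGIZR}
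and Chang's theorem \cite{MCC}. It then runs an energy increment, which
needs a local Bessel inequality and has to track the images of Bourgain
systems under $x \mapsto 2x$.

Later work gives better bounds with deeper tools. Henriot \cite{KH} raised
the exponent $1/3$ to $1-o(1)$, using Sanders's Bogolyubov--Ruzsa lemma
\cite{TSBR} and a local form of the logarithmic bound in Roth's theorem.
Quasi-polynomial bounds come from combining \cite{TSBR} with the work of
Kelley and Meka \cite{KM}; see the discussion in \cite{CS}.

Our aim is a simple proof rather than a new record. We write $T(A)$ for the
number of pairs $(x,y)$ with $x-y,x,x+y \in A$.

\begin{theorem}\label{count}
Let $A$ be a finite non-empty subset of an abelian group with
$|A+A| \leq K|A|$. Then, for an absolute constant $C$,
\begin{equation*}
T(A) \geq \exp(-CK^2\log^2 2K)|A|^2.
\end{equation*}
\end{theorem}

This contains the counting result \cite[Theorem 7.1]{TS}, which has
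$K^3\log^3(1+K)$ in the exponent and assumes that $A-A$ has no element of
order $2$. It gives Theorem \ref{sanders} in the following stronger form.

\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{sanders},
\begin{equation*}
|A+A| \gg |A|\frac{(\log |A|)^{1/2}}{\log\log |A|}.
\end{equation*}
\end{theorem}

We keep the plan of \cite{TS}: find group-like sets on which $A$ is dense,
and count progressions relative to them by Bourgain's method \cite{JB}. Each
half is shortened by one observation.

First, there is no need to model $A$ in another group. We find
$O(K\log 2K)$ characters whose Bohr set meets $4A-4A$ only inside $2A-2A$.
Once this is known, Bohr sets truncated to $4A-4A$ add just as ordinary Bohr
sets do. The characters are chosen by the random sampling of Croot, {\L}aba
and Sisask \cite{CLS}, which goes back to Maurey. We apply it to
$1_{A+A} \ast 1_{-A}$; the idea of using a convolution that attains its
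maximum on all of $A$ is taken from \cite{TSBR}.

Secondly, the local count can be done in a single inequality. We replace only
the middle term of the progression by a constant, and we keep the average
over its position. The main term is then a mean square, so the
Cauchy--Schwarz inequality bounds it from below in any group. Consequently we
never dilate a Bohr set by $2$, and we never have to find a translate of $A$
that is dense at two scales at once (compare \cite[\S5]{TS} and
\cite[\S5]{BS}). The positivity is a local version of the familiar fact that
real characters contribute non-negatively to the count of progressions (cf.\
\cite{VFL}). The error term is handled by a device from Roth's original paper
\cite{KFR}: a function with small mean and non-negative local averages has
small Fourier coefficients.

After fixing notation in \S\ref{notation}, we prove the counting inequality
in \S\ref{local} and choose the characters in \S\ref{sample}. Truncated Bohr
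sets are treated in \S\ref{bohr}, the theorems are deduced in
\S\ref{mainarg}, and \S\ref{remarks} contains two remarks.

\section{Notation}\label{notation}

Throughout, $G$ is a discrete abelian group and $A \subset G$ is finite and
non-empty with $|A+A| \leq K|A|$. All implied constants are absolute, $mA$ is
the $m$-fold sumset of $A$, and $\E_{x \in X}$ is the average over $X$. For
finite non-empty $X \subset G$ we put
\begin{equation*}
D(X):=\max_{z \in G}\E_{x \in X}1_A(z+x),
\end{equation*}
the largest density of $A$ on a translate of $X$.

The dual group $\wh{G}$ of homomorphisms $\gamma:G \rightarrow S^1$ is
compact, and we give it Haar probability measure (see \cite{WR}). For
$z \in S^1$ we write $\|z\|:=|\arg z|/2\pi \in [0,1/2]$, so that
$|z-1| \leq 2\pi\|z\|$. For finitely supported $f$ and $g$ we put
\begin{equation*}
\wh{f}(\gamma):=\sum_x f(x)\overline{\gamma(x)} \quad\text{and}\quad
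f \ast g(x):=\sum_y f(y)g(x-y).
\end{equation*}
The inversion formula reads $f(x)=\int \wh{f}(\gamma)\gamma(x)d\gamma$. For
finite $P,Q \subset G$, the Cauchy--Schwarz inequality and Parseval's theorem
give
\begin{equation}\label{wiener}
\int |\wh{1_P \ast 1_Q}(\gamma)|d\gamma \leq \sqrt{|P||Q|}.
\end{equation}

We quote two standard inequalities. A short proof of the first is in
\cite{GP}, and the second is from \cite{WH}.

\begin{lemma}[Pl\"unnecke--Ruzsa]\label{plunnecke}
For positive integers $m$ and $n$ we have $|mA-nA| \leq K^{m+n}|A|$.
\end{lemma}

\begin{lemma}[Hoeffding]\label{hoeffding}
Let $t>0$. The average of $k$ independent random variables with values in
$[-L,L]$ differs from its expectation by at least $t$ with probability at
most $2\exp(-kt^2/(2L^2))$.
\end{lemma}

\section{A local count of progressions}\label{local}

We say that a finite set $X$ is \emph{$\epsilon$-invariant under} $Y$ if
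$|(X+y) \setminus X| \leq \epsilon|X|$ for every $y \in Y$. In that case
$|X \bigtriangleup (X \pm y)| \leq 2\epsilon|X|$, and so
\begin{equation}\label{shift}
\E_{x \in X}F(x+y)=\E_{x \in X}F(x)+O(\epsilon)
\quad\text{whenever } y \in Y \text{ and } |F| \leq 1.
\end{equation}

\begin{proposition}\label{roth}
Suppose that $\epsilon,\beta \in (0,1]$ and that $X,Y,U \subset G$ are
finite, non-empty and symmetric, with the following properties.
\begin{enumerate}
\item $X$ is $\epsilon$-invariant under $Y$ and under $U$, and $Y$ is
$\epsilon$-invariant under $U$.
\item $D(Y) \leq \beta$.
\item For each $\gamma \in \wh{G}$ there is a finite non-empty set $V$ such
that $U$ is $\epsilon$-invariant under $V$, $D(V) \leq \beta$, and
$|\gamma(v)-1| \leq \epsilon$ for all $v \in V$.
\end{enumerate}
Then, writing $\alpha:=D(X)$, we have
\begin{equation*}
T(A) \geq \big(\beta(\alpha+\alpha^2-\beta)-O(\epsilon)\big)|X||Y|.
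\end{equation*}
\end{proposition}

\begin{proof}
In all averages $x$ ranges over $X$, $s$ and $t$ over $Y$, and $u$ over $U$.
Translating $A$ changes neither $D$ nor $T(A)$, so we may assume that
$\E_x1_A(x)=\alpha$. Put $g:=\beta-1_A$, so that $|g| \leq 1$. An element of
$G$ has at most $|Y|$ representations as $s-t$, whence
\begin{equation}\label{split}
\frac{T(A)}{|X||Y|} \geq \E_{x,s,t}1_A(x)1_A(x+s-t)1_A(x-s+t)=\beta M-R,
\end{equation}
where
\begin{align*}
M&:=\E_{x,s,t}1_A(x+s-t)1_A(x-s+t),\\
R&:=\E_{x,s,t}g(x)1_A(x+s-t)1_A(x-s+t).
\end{align*}

In $M$ we replace $x$ by $x+s+t$, using (\ref{shift}) twice. The
Cauchy--Schwarz inequality and (\ref{shift}) then give
\begin{equation}\label{mainterm}
\begin{split}
M&=\E_x\big(\E_s1_A(x+2s)\big)^2+O(\epsilon)\\
&\geq \big(\E_{x,s}1_A(x+2s)\big)^2-O(\epsilon) \geq \alpha^2-O(\epsilon).
\end{split}
\end{equation}
For $R$ we need a bound on the local Fourier coefficients of $g$.

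\begin{claim}
For all $x \in X$ and $\gamma \in \wh{G}$ we have
\begin{equation*}
|\E_u g(x+u)\gamma(u)| \leq \E_u g(x+u)+O(\epsilon).
\end{equation*}
\end{claim}

\begin{proof}
Take $V$ as in (3). We replace $u$ by $u+v$, average over $v \in V$, and use
$|\gamma(v)-1| \leq \epsilon$ to get
\begin{equation*}
\E_u g(x+u)\gamma(u)=\E_u\gamma(u)\E_{v \in V}g(x+u+v)+O(\epsilon).
\end{equation*}
The inner average is non-negative, because $D(V) \leq \beta$. Hence the first
term on the right has modulus at most $\E_u\E_{v \in V}g(x+u+v)$, which is
$\E_u g(x+u)+O(\epsilon)$ by (\ref{shift}).
\end{proof}

Replacing $x$ by $x+u$ in $R$ and averaging over $u$ gives
\begin{equation*}
R=\frac{1}{|Y|}\E_{x,t,u}g(x+u)\sum_{s \in G}
1_Y(s)1_A(x-t+u+s)1_A(x+t+u-s)+O(\epsilon).
\end{equation*}
Since $Y$ is symmetric and $\epsilon$-invariant under $U$, the weight
$1_Y(s)$ equals $1_Y(u+s)1_Y(u-s)$ for all but at most $4\epsilon|Y|$ values
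of $s$. With the latter weight the sum over $s$ becomes a convolution:
\begin{equation*}
R=\frac{1}{|Y|}\E_{x,t}\E_u g(x+u)\,(1_{P} \ast 1_{Q})(2u)+O(\epsilon),
\end{equation*}
where $P:=Y \cap (A-x+t)$ and $Q:=Y \cap (A-x-t)$. These sets do not depend
on $u$, and by (2) each has size at most $\beta|Y|$. Fourier inversion,
(\ref{wiener}), and the claim applied to the characters $\gamma^2$ show that
\begin{align*}
|\E_u g(x+u)\,(1_P \ast 1_Q)(2u)|
&=\Big|\int \wh{1_P \ast 1_Q}(\gamma)\,\E_u g(x+u)\gamma^2(u)\,d\gamma\Big|\\
&\leq \beta|Y|\big(\E_u g(x+u)+O(\epsilon)\big).
\end{align*}
By (\ref{shift}) we have $\E_{x,u}g(x+u)=\beta-\alpha+O(\epsilon)$, and so
$R \leq \beta(\beta-\alpha)+O(\epsilon)$. Inserting this and (\ref{mainterm})
into (\ref{split}) completes the proof.
\end{proof}

\section{A Bogolyubov-type argument without modelling}\label{sample}

The next proposition takes the place of both the modelling theorem and
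Chang's theorem. Put $\rho_0:=1/(32K)$.

\begin{proposition}\label{bog}
There is a set $\Gamma_0$ of $O(K\log 2K)$ characters with the following
property. If $x \in 4A-4A$ and $\|\gamma(x)\| \leq \rho_0$ for all
$\gamma \in \Gamma_0$, then
\begin{equation}\label{popular}
\E_{a,b \in A}1_{A+A}(x+a+b) \geq 1/4,
\end{equation}
and in particular $x \in 2A-2A$.
\end{proposition}

\begin{proof}
Consider the function
\begin{equation*}
h(y):=\E_{a \in A}1_{A+A}(y+a)=|A|^{-1}(1_{A+A} \ast 1_{-A})(y).
\end{equation*}
It is non-negative and equals $1$ on $A$. By (\ref{wiener}), the quantity
$L:=\int|\wh{h}(\gamma)|d\gamma$ satisfies $0<L \leq \sqrt{K}$.

Let $k:=\lceil 128K\log (8K^9)\rceil$. Choose $\gamma_1,\dots,\gamma_k$
independently from $\wh{G}$ with probability density $|\wh{h}|/L$, and put
\begin{equation*}
p(y):=\frac{1}{k}\sum_{i=1}^k L\operatorname{Re}
\bigg(\frac{\wh{h}(\gamma_i)}{|\wh{h}(\gamma_i)|}\gamma_i(y)\bigg).
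\end{equation*}
Each summand lies in $[-L,L]$ and, by the inversion formula, has expectation
$h(y)$. Call $y$ \emph{bad} if $|p(y)-h(y)| \geq 1/8$. By Lemma
\ref{hoeffding}, a given $y$ is bad with probability at most
$2\exp(-k/(128K)) \leq 1/(4K^9)$. Lemma \ref{plunnecke} gives
$|5A-4A| \leq K^9|A|$, so we can fix the characters in such a way that
$5A-4A$ has at most $|A|/4$ bad elements. Let
$\Gamma_0:=\{\gamma_1,\dots,\gamma_k\}$.

Now take $x$ as in the statement. For every $b \in A$,
\begin{equation*}
|p(x+b)-p(b)| \leq L\max_i|\gamma_i(x)-1| \leq 2\pi\rho_0\sqrt{K} \leq 1/4.
\end{equation*}
Both $A$ and $x+A$ lie in $5A-4A$, so for at least half of all $b \in A$
neither $b$ nor $x+b$ is bad. For these $b$ we have
\begin{equation*}
h(x+b) \geq h(b)-1/8-1/4-1/8=1/2.
\end{equation*}
Averaging over $b \in A$ gives (\ref{popular}).
\end{proof}

\section{Truncated Bohr sets}\label{bohr}

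Fix $\Gamma_0$ as in Proposition \ref{bog}. From now on $\Gamma$ always
denotes a finite set of characters containing $\Gamma_0$. For $\rho>0$ we put
\begin{equation*}
B(\Gamma,\rho):=\{x \in 4A-4A:\|\gamma(x)\| \leq \rho
\text{ for all } \gamma \in \Gamma\}.
\end{equation*}
This set is finite and symmetric, and it contains $0$. The usual arguments
for Bohr sets apply to it.

\begin{lemma}\label{basic}
Suppose that $0<\rho,\rho' \leq \rho_0$. Then
\begin{enumerate}
\item \emph{(Addition)}
$B(\Gamma,\rho)+B(\Gamma,\rho') \subset B(\Gamma,\rho+\rho')$;
\item \emph{(Size)} $|B(\Gamma,\rho)| \geq (\rho/2)^{|\Gamma|}|A|$;
\item \emph{(Doubling)}
$|B(\Gamma,\rho)| \leq 4^{|\Gamma|}|B(\Gamma,\rho/2)|$;
\item \emph{(Density)} $D(B(\Gamma,\rho)) \geq 1/(4K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B:=B(\Gamma,\rho)$. By Proposition \ref{bog}, both $B$ and
$B(\Gamma,\rho')$ lie in $2A-2A$. Their sum therefore lies in $4A-4A$, and
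(1) follows from the triangle inequality.

For (2), give $S^1$ total length $1$ and cover it by at most $2/\rho$ arcs of
length $\rho$. By the pigeonhole principle there is a set $A' \subset A$ of
size at least $(\rho/2)^{|\Gamma|}|A|$ which each $\gamma \in \Gamma$ maps
into a single arc. Then $A'-A' \subset B$.

For (3), note that each $\gamma(B)$ with $\gamma \in \Gamma$ is covered by
four arcs of length $\rho/2$. So there is a set $B' \subset B$ of size at
least $4^{-|\Gamma|}|B|$ which each $\gamma \in \Gamma$ maps into a single
such arc. Since $B-B \subset 4A-4A$, we have
$B'-B' \subset B(\Gamma,\rho/2)$.

For (4), average (\ref{popular}) over $x \in B$ and use the symmetry of $B$:
\begin{equation*}
\frac{1}{4} \leq \frac{1}{|A|}\sum_{w \in A+A}\E_{a \in A}\E_{x \in B}
1_A(w-a-x) \leq K D(B).\qedhere
\end{equation*}
\end{proof}

We also need a weak form of Bourgain's choice of regular radii \cite{JB}.
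Given $\epsilon \in (0,1]$ and a positive integer $d$, put
\begin{equation}\label{delta}
m:=\lceil 3d/\epsilon\rceil \quad\text{and}\quad \delta:=1/(4m).
\end{equation}
We call the pair $(\Gamma,\rho)$ \emph{regular} if $B(\Gamma,\rho)$ is
$\epsilon$-invariant under $B(\Gamma,2\delta\rho)$.

\begin{lemma}\label{regular}
Suppose that $|\Gamma| \leq d$ and $0<r \leq \rho_0/2$. Then $(\Gamma,\rho)$
is regular for some $\rho \in [r,2r]$.
\end{lemma}

\begin{proof}
Put $r_i:=(1+i/m)r$. By Lemma \ref{basic}(3) we have
$|B(\Gamma,r_m)| \leq 4^d|B(\Gamma,r_0)|$, so there is some $0 \leq i<m$ with
\begin{equation*}
|B(\Gamma,r_{i+1})|/|B(\Gamma,r_i)| \leq 4^{d/m} \leq 4^{\epsilon/3}
\leq 1+\epsilon.
\end{equation*}
Since $2\delta r_i \leq r/m$, Lemma \ref{basic}(1) shows that
$B(\Gamma,r_{i+1})$ contains $B(\Gamma,r_i)$ and all its translates by
elements of $B(\Gamma,2\delta r_i)$. We may therefore take $\rho:=r_i$.
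\end{proof}

\section{The main arguments}\label{mainarg}

It remains to find a scale at which adding a character barely raises the
density of $A$. The pigeonhole principle provides one.

\begin{proof}[Proof of Theorem \ref{count}]
Let $c \in (0,1/32]$ be an absolute constant to be chosen later, put
\begin{equation*}
N:=\lceil 12K\rceil, \quad d:=|\Gamma_0|+3N \quad\text{and}\quad
\epsilon:=cK^{-3},
\end{equation*}
and define $\delta$ by (\ref{delta}). Note that
$2\delta \leq \epsilon/6 \leq \rho_0$.

For $0 \leq j \leq 3N$, let $\mathcal{F}_j$ be the family of regular pairs
$(\Gamma,\rho)$ with
\begin{equation*}
|\Gamma| \leq |\Gamma_0|+j \quad\text{and}\quad
\delta^{j+1} \leq \rho \leq 2\delta.
\end{equation*}
These families increase with $j$, and $\mathcal{F}_0$ is non-empty by Lemma
\ref{regular}. Let $\alpha_j$ be the maximum of $D(B(\Gamma,\rho))$ over
$\mathcal{F}_j$; it is attained because $4A-4A$ has finitely many subsets. By
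Lemma \ref{basic}(4),
\begin{equation*}
4K \geq \alpha_0^{-1} \geq \alpha_3^{-1} \geq \dots \geq \alpha_{3N}^{-1}
\geq 1.
\end{equation*}
Hence there is some $j \leq 3N-3$ for which $\alpha:=\alpha_j$ and
$\beta:=\alpha_{j+3}$ satisfy $\alpha^{-1}-\beta^{-1} \leq 1/3$. This gives
\begin{equation}\label{stable}
\frac{1}{4K} \leq \alpha \leq \beta \leq \frac{\alpha}{1-\alpha/3}
\leq \alpha+\frac{\alpha^2}{2}.
\end{equation}

Pick $(\Gamma,\rho) \in \mathcal{F}_j$ such that $X:=B(\Gamma,\rho)$ has
$D(X)=\alpha$. Two applications of Lemma \ref{regular} give radii
\begin{equation*}
\rho' \in [\delta\rho,2\delta\rho] \quad\text{and}\quad
\rho'' \in [\delta\rho',2\delta\rho']
\end{equation*}
with $(\Gamma,\rho') \in \mathcal{F}_{j+1}$ and
$(\Gamma,\rho'') \in \mathcal{F}_{j+2}$. Put $Y:=B(\Gamma,\rho')$ and
$U:=B(\Gamma,\rho'')$.

We check the hypotheses of Proposition \ref{roth}. The first holds by
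regularity and the inclusion $U \subset Y$. The second holds because
$D(Y) \leq \alpha_{j+1} \leq \beta$. For the third, given
$\gamma \in \wh{G}$, Lemma \ref{regular} provides
$\rho''' \in [\delta\rho'',2\delta\rho'']$ with
$(\Gamma \cup \{\gamma\},\rho''') \in \mathcal{F}_{j+3}$. Put
$V:=B(\Gamma \cup \{\gamma\},\rho''')$. Then $D(V) \leq \beta$, and $U$ is
$\epsilon$-invariant under $V$ because $V \subset B(\Gamma,2\delta\rho'')$.
Also $|\gamma(v)-1| \leq 2\pi\rho''' \leq 2\pi(2\delta)^2 \leq \epsilon$ for
all $v \in V$.

Proposition \ref{roth} and (\ref{stable}) now give
\begin{equation*}
T(A) \geq (\alpha^3/2-O(\epsilon))|X||Y| \geq 2^{-8}K^{-3}|X||Y|,
\end{equation*}
provided that $c$ is small enough. By Lemma \ref{basic}(2), both $X$ and $Y$
have size at least $(\delta^{3N+1}/2)^d|A|$. Since $N=O(K)$,
$d=O(K\log 2K)$ and $\log \delta^{-1}=O(\log 2K)$, this size is at least
$\exp(-O(K^2\log^2 2K))|A|$, and the theorem is proved.
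\end{proof}

\begin{proof}[Proof of Theorems \ref{sanders} and \ref{main}]
Take $K:=|A+A|/|A|$. By hypothesis $T(A)=|A|$, so Theorem \ref{count} gives
$\log |A| \leq CK^2\log^2 2K$. If $K \geq \log |A|$ there is nothing to
prove. Otherwise $\log 2K \ll \log\log |A|$, and so
$K \gg (\log |A|)^{1/2}/\log\log |A|$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The exponent in Theorem \ref{count} is the product of three quantities: the
$O(K\log 2K)$ characters, the $O(K)$ scales, and the logarithm
$O(\log 2K)$ of the ratio between consecutive scales. An exponent of the
shape $K^{2+o(1)}$ was anticipated in \cite[\S8]{TS} for $\mathbb{Z}^r$ and
for cyclic groups, where efficient modelling is available. Proposition
\ref{bog} is the reason that we need no restriction on the group.

The application to restricted sumsets in \cite[Theorem 1.5]{TS} also follows,
by the argument used there, which is due to Schoen \cite{TSch} and to
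Hegyv\'ari, Hennecart and Plagne \cite{HHP}. Let $A_1,A_2 \subset G$ be
finite, and put $n:=|A_1+A_2|$. For each element of $A_1+A_2$ which has no
representation $a_1+a_2$ with $a_i \in A_i$ and $a_1 \neq a_2$, choose one
$a \in A_1 \cap A_2$ whose double is that element. Let $S$ be the set of
chosen points. If $a+b=2z$ with $a,b,z \in S$, then $a=b$, and hence $a=z$.
Thus $T(S)=|S|$, while $|S+S| \leq n$. If $S$ is non-empty, Theorem
\ref{count} with $K=n/|S|$ gives
$\log n=\log K+\log |S| \ll K^2\log^2 2K$. So sums of distinct elements make
up all but a proportion $O((\log n)^{-1/2}\log\log n)$ of $A_1+A_2$.

\end{document}
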